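# Optimizing the Sherrington–Kirkpatrick Model to Additive Error $\widetilde O(N^{1/3})$ in Polynomial Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Herman, Chakrabarti, Kim and Ozgul [arXiv:2611.05446] find a $(1-\varepsilon)$ approximation to the maximum Sherrington–Kirkpatrick (SK) energy in polynomial time once $N$ exceeds a multiple of $\varepsilon^{-2}\log^2(e/\varepsilon)$. They ask whether any polynomial-time algorithm improves the resulting deficit of $\log N/\sqrt N$ per spin. Under the same full-support identity and in the same oracle model, we achieve a deficit of $N^{-2/3}\log^{O(1)}N$ per spin with $O(N^5)$ work. Up to logarithms, the sufficient dimension drops from $\varepsilon^{-2}$ to $\varepsilon^{-3/2}$, and the additive term of the associated approximation scheme drops from $\varepsilon^{-2}$ to $\varepsilon^{-1/2}$. The algorithm is an implicit form of incremental approximate message passing, in which each query maximizes a quadratic function on a sphere. We prove that Reeves's corrected query output remains Gaussian for such a query, up to a negligible error in total variation. A quarter period of a Hamiltonian flow then restores the Gaussian law of the unexplored part of the matrix.

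## 1 Introduction

### 1.1 Motivation

Given a symmetric Gaussian matrix $A$, the SK problem asks for the maximum $\mathrm{OPT}_N$ of $H_N(\sigma)=\sigma^\top A\sigma/2$ over $\sigma\in\{-1,1\}^N$. The optimum per spin converges to the Parisi value $\mathcal P_*$ [AC17]. Incremental approximate message passing (IAMP) reaches this value to any fixed accuracy as $N\to\infty$ [Mon19, AMS21].

Herman, Chakrabarti, Kim and Ozgul [HCKO26] made this quantitative. Their algorithm, GEG-IAMP, gives a $(1-\varepsilon)$ approximation with probability $1-\alpha$ and work $O(N^2/\varepsilon)$ when $N\ge\mathsf K\varepsilon^{-2}\log^2(e/\varepsilon)\log(\mathsf K/\alpha)$. At a given dimension, it therefore comes within $O(\sqrt N\log N)$ of the optimum. This is essentially the scale on which a sum over $N$ independent coordinates fluctuates. The optimum itself lies within $O(N^{1/3})$ of $N\mathcal P_*$ [AL26]. The first open problem of [HCKO26] concerns this gap.

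> ***Question 1.** Can a polynomial-time algorithm come within $o(\sqrt N\log N)$ of the SK optimum?*

### 1.2 Main results

We answer Question 1 with an algorithm that we call implicit-query IAMP (IQ-IAMP).

**Theorem 1.1** (informal version of Theorem 3.1 and Corollary 3.2)**.** *In the setting of [HCKO26], IQ-IAMP uses $O(N^5)$ work and, with probability at least $1-\alpha$, returns $\sigma$ with*
$$\mathrm{OPT}_N-H_N(\sigma)\le N^{1/3}\log^{O(1)}(e^2N/\alpha).$$
*This is a $(1-\varepsilon)$ approximation whenever $N\ge\varepsilon^{-3/2}\log^{O(1)}\big(e^2/(\varepsilon\alpha)\big)$.*

The gain is in the attainable accuracy. The work is larger than that of GEG-IAMP, which remains preferable where its guarantee applies.

**Technical contributions.** Our queries depend on the whole unexplored block of $A$, so the conditioning argument behind state evolution does not apply. Proposition 8.3 shows that their corrected outputs are nevertheless Gaussian, and that the remaining block is tilted by one determinant. Proposition 8.4 removes this tilt by adding a positive semidefinite matrix. Lemma 8.7 shows that these additions cost only polylogarithmic energy per query on average. Finally, Lemma 7.3 shows that the $\sqrt N$ fluctuations of the output energy cancel.

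### 1.3 Related work

The closest work is [HCKO26]. We use its estimates on the Parisi solution and its idea of driving many diffusion steps with one query. The correction of a query output is due to Reeves [Ree25], who proves its exact Gaussian law for predictable queries. Subag [Sub21] and Jekel, Sandhu and Shi [JSS24] choose increments from the top of a Hessian spectrum, and our query is a trust-region variant of that idea. The guarantee of [JSS24] needs a dimension exponential in inverse accuracy. Aronow and Lopatto [AL26] prove $N\mathcal P_*-\mathbb E\,\mathrm{OPT}_N=O(N^{1/3})$ by interpolation. Our algorithm attains this bound constructively, up to logarithms.

Proposition 8.3 compares a matrix optimization problem with a vector one, as does the convex Gaussian min–max theorem [TOH14]. Here the comparison concerns the full law of the optimizer. It uses the Kac–Rice formula [AT07], which Fyodorov and Le Doussal [FL14] applied to quadratic functions on the sphere. The positivity of our Hessians is a finite-size form of Plefka's criterion [Ple82]. Lemma 5.1 adapts Pitt's association argument [Pit82] and a root bound of Marcus, Spielman and Srivastava [MSS22]. The integrator in the repair step comes from hybrid Monte Carlo [DKPR87, BPSS11].

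## 2 Model and assumptions

The matrix $A$ is drawn from the Gaussian orthogonal ensemble (GOE), with variance $1/N$ off the diagonal and $2/N$ on it. For a nonnegative, nondecreasing, right-continuous, integrable $\gamma$ on $[0,1)$, let
$$\partial_t\Phi+\tfrac12\Phi_{xx}+\tfrac12\gamma\Phi_x^2=0,\quad \Phi(1,x)=|x|,\qquad \mathcal P(\gamma)=\Phi(0,0)-\tfrac12\int_0^1t\gamma(t)\,dt .$$
Fix a minimizer $\gamma$, so that $\mathcal P_*=\mathcal P(\gamma)>0$. Put $m=\Phi_x$ and $a=\Phi_{xx}$. The Parisi diffusion and its magnetization are
$$dX_t=\gamma(t)m(t,X_t)\,dt+dB_t,\qquad X_0=0,\qquad M_t=m(t,X_t).\tag{2.1}$$

**Assumption 2.1** (full-support identity)**.** $\mathbb EM_t^2=t$ for $0\le t<1$.

This is the hypothesis of [HCKO26]. By [AMS21, Lemma 6.15], it follows from the full-support theorem of the preprints [Che26, OAI26].

**Definition 2.2** (oracle model of [HCKO26])**.** Unit cost is charged for real arithmetic, comparisons, square roots, logarithms, integer rounding, standard Gaussian draws, and point evaluations of $\gamma,m,a$.

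Probabilities are over both $A$ and the algorithm's randomness.

## 3 The IQ-IAMP guarantee

For $0<\alpha<1/2$, write $L=2+\log(N/\alpha)$.

**Theorem 3.1.** *Under Assumption 2.1 and Definition 2.2, there is a universal $\mathsf K$ with the following property. For every $N\ge1$ and $0<\alpha<1/2$, IQ-IAMP uses $O(N^5)$ work and $O(N^2)$ storage. With probability at least $1-\alpha$, its output $\sigma\in\{-1,1\}^N$ satisfies*
$$N\mathcal P_*-N^{1/3}L^{\mathsf K}\le H_N(\sigma)\le\mathrm{OPT}_N\le N\mathcal P_*+N^{1/3}L^{\mathsf K}.$$

**Corollary 3.2.** *There is a universal $\mathsf K'$ such that the following hold on this event, for every $0<\varepsilon\le1$ and with $\Lambda=2+\log(1/(\varepsilon\alpha))$.*

1. *If $N\ge\varepsilon^{-3/2}\Lambda^{\mathsf K'}$, then $H_N(\sigma)\ge(1-\varepsilon)\mathrm{OPT}_N$.*
2. *For every $N$, $\;H_N(\sigma)\ge(1-\varepsilon)\mathrm{OPT}_N-\varepsilon^{-1/2}\Lambda^{\mathsf K'}$.*

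The table compares these bounds with those stated in [HCKO26], omitting logarithms.

| Method | Energy deficit | Sufficient dimension | Additive term | Work |
|---|---|---|---|---|
| GEG-IAMP | $N^{1/2}$ | $\varepsilon^{-2}$ | $\varepsilon^{-2}$ | $N^2/\varepsilon$ |
| IQ-IAMP | $N^{1/3}$ | $\varepsilon^{-3/2}$ | $\varepsilon^{-1/2}$ | $N^5$ |

## 4 Proof overview

In GEG-IAMP, each query is the part of the current magnetization outside the span of the earlier queries. The span thus lags one time interval behind the diffusion. With $k$ queries, the analysis loses about $N/k$ to this lag and about $k$ to the Gaussian corrections. The sum is at least $\sqrt N$.

An implicit query already contains, to first order, the increment that its own output is about to generate. The lag then costs only $N/k^2$. Each query still costs a polylogarithmic amount, now through the repair of the matrix. Balancing $N/k^2$ against $k$ gives about $N^{1/3}$ queries and a deficit of the same order.

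Sections 8.1–8.3 show that the query outputs can be treated as Brownian increments. Section 8.4 computes the output energy for the repaired matrix. Section 8.5 bounds the contribution of the repairs.

## 5 Preliminaries

### 5.1 Notation

We write $|\cdot|$ for the Euclidean norm, and $\|\cdot\|$, $\|\cdot\|_{\rm F}$, $\|\cdot\|_1$ for the operator, Frobenius and nuclear norms. Put $\langle F\rangle=\operatorname{tr}F/N$, with the ambient $N$ even when $F$ acts on a subspace. The compression of $F$ to a subspace $\mathcal V$ is $F|_{\mathcal V}$. For fixed $\mathcal V$, the law of $A|_{\mathcal V}$ is denoted $\mathrm{GOE}(\mathcal V)$, and its density is proportional to $e^{-N\|W\|_{\rm F}^2/4}$. Put $\det_+F=\det F\cdot\mathbf 1\{F\succ0\}$.

Fix a large integer $C_0$, to be chosen last. Except in Sections 8.6 and 9.2, assume $N\ge L^{21C_0}$. Let $\kappa$ be the smallest power of $1/2$ with $N\kappa^3\ge L^{3C_0}$. Constants $c,C>0$ are universal and **do not depend on $C_0$**.

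- $x\lesssim y$ means $x\le L^Cy$, and $x\approx y$ means $x\lesssim y\lesssim x$. Comparability up to constants is written $\asymp$.
- $x\ll y$ means $x\lesssim L^{-C_0}y$. For large $C_0$, such a term can be absorbed into any term that is $\gtrsim y$.
- $\widetilde O(y)$ and $\widetilde o(y)$ denote scalars or vectors of norm $\lesssim y$ and $\ll y$, respectively.

Our choice of $\kappa$ gives
$$\kappa^{1/6}\ll1,\qquad (N\kappa)^{-1/2}\ll\kappa,\qquad \sqrt{s/N}\ll\kappa s\quad(s\ge\kappa).\tag{5.1}$$

A quantity is *negligible* if it is at most $N^Ce^{-L^2}$. An event holds *with overwhelming probability* (w.o.p.) if its complement has negligible probability. We freely intersect polynomially many such events. For $\zeta\sim\mathcal N(0,I/N)$ and fixed $v,F$, standard Gaussian bounds give, w.o.p.,
$$|v\cdot\zeta|\lesssim|v|/\sqrt N,\qquad|\zeta^\top F\zeta-\langle F\rangle|\lesssim\|F\|_{\rm F}/N.\tag{5.2}$$
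A GOE matrix has norm at most $3$ w.o.p.

### 5.2 The Parisi solution

We quote the following from [HCKO26, Propositions 5.1, 7.1 and 7.2, the proof of Proposition 7.1, and Lemma C.1]. The function $\Phi(t,\cdot)$ is even and convex, and $|m|\le1$. Its spatial derivatives are bounded and continuous on $[0,t]\times\mathbb R$ for each $t<1$. Write $a_t=a(t,X_t)$, $g(t)=\mathbb Ea_t\le1$ and $\ell_t=\log(e/(1-t))$. Along the diffusion,
$$dM=a\,dB,\qquad da=a_x\,dB-\gamma a^2dt,\qquad da_x=a_{xx}\,dB-3\gamma aa_x\,dt.\tag{5.3}$$
Under Assumption 2.1,
$$\mathbb Ea_t^2=1,\qquad\mathbb Ea_x(t,X_t)^2=2\gamma(t)\mathbb Ea_t^3\ \text{ for a.e. }t,\qquad g(t)=\int_t^1\gamma,\qquad\int_0^1g=\mathcal P_*,\tag{5.4}$$
$$g(t)\le C\sqrt{(1-t)\ell_t},\qquad\gamma(t)+\|a(t,\cdot)\|_\infty+\|a_x(t,\cdot)\|_\infty^{1/2}\le C\sqrt{\ell_t/(1-t)},\tag{5.5}$$
$$0\le\Phi(t,x)-xm(t,x)\le\sqrt{1-t}+g(t).\tag{5.6}$$

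### 5.3 Three facts about the GOE

**Lemma 5.1.** *Let $W\sim\mathrm{GOE}(\mathcal V)$ and let $D\succ0$ on $\mathcal V$.*

*(a) For $\lambda>0$ and $b\in\mathbb R$,*
$$\mathbb P\{W\not\preceq D^{-1}+b\}\le\det(I+\lambda D)^{1/2}e^{-N\lambda b/2+N\lambda^2/4}.$$

*(b) Square-integrable functions of $W$ that are nonincreasing in the semidefinite order have nonnegative covariance.*

*(c) Let $p(x)=\det(D^{-1}+x)$. Then $\bar p(x):=\mathbb E\det(D^{-1}+x-W)$ equals $e^{-\partial^2/(2N)}p(x)$. If $D^{-1}+y\succ0$ and $x\ge y+\langle(D^{-1}+y)^{-1}\rangle$, then*
$$\mathbb E\det{}_+(D^{-1}+x-W)\ge\bar p(x)>0.$$

*Proof.* (a) Let $J\sim\mathcal N(0,2/N)$ be independent of $W$, and let $\zeta\sim\mathcal N(0,I/N)$ on $\mathcal V$. On the unit sphere, the processes $v^\top Wv+J$ and $2\zeta\cdot v$ have equal variances, and the first has larger covariances. By Slepian's inequality, $\lambda_{\max}(W-D^{-1})+J$ is stochastically dominated by
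$$\max_{|v|=1}\,(2\zeta\cdot v-v^\top D^{-1}v)\le\lambda+\zeta^\top(D^{-1}+\lambda)^{-1}\zeta .$$
Taking exponential moments gives
$$e^{N\lambda^2/4}\,\mathbb Ee^{(N\lambda/2)\lambda_{\max}(W-D^{-1})}\le e^{N\lambda^2/2}\det(I+\lambda D)^{1/2}.$$
Now apply Markov's inequality.

(b) Ornstein–Uhlenbeck smoothing preserves monotonicity, so we may assume that the functions $F_1,F_2$ are smooth. With $W'$ an independent copy of $W$, their covariance is
$$\frac2N\int_0^1\mathbb E\operatorname{tr}\big[\nabla F_1(W)\,\nabla F_2(\rho W+\sqrt{1-\rho^2}\,W')\big]d\rho .$$
Both gradients are negative semidefinite, so the trace is nonnegative.

(c) Diagonalize $D$ and expand the determinant. Only involutions contribute, and each transposition contributes $-1/N$. This gives the formula for $\bar p$.

The operator $e^{-t\partial^2/(2N)}$ preserves real-rootedness, being a limit of products of operators $1+s\partial$ with $s$ real. Put $p_t=e^{-t\partial^2/(2N)}p$ and $u=p_t'/(Np_t)$. Then $\partial_tu=-uu_x-u_{xx}/(2N)$. To the right of all roots, $u_x<0<u_{xx}$. With $\beta=u(0,y)=\langle(D^{-1}+y)^{-1}\rangle$, it follows that
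$$\tfrac d{dt}u(t,y+t\beta)=(\beta-u)u_x-u_{xx}/(2N)<0\quad\text{whenever }u\le\beta .$$
Thus $u$ stays at most $\beta$ on this line, and no root can reach the line. So all roots of $\bar p$ are smaller than $x$.

Let $W_t$ be a matrix Brownian motion with $W_1=W$, and put $Z_t(z)=\mathbb E[\det(D^{-1}+z-W)\mid W_t]$. By the first assertion, this is a monic real-rooted polynomial in $z$, continuous in $t$. Let $\tau$ be the first time at which $Z_t(x)=0$. If $\tau>1$, all roots stay below $x$, so $D^{-1}+x-W\succ0$. Optional stopping gives $\bar p(x)=\mathbb E[Z_1(x);\tau>1]$, which proves the claim. ∎

## 6 Parameter choices and specification of IQ-IAMP

### 6.1 The time grid

Put $h(t)=\sqrt{1-t^2}$ and
$$h_j=1-j\kappa,\qquad t_j=\sqrt{1-h_j^2},\qquad\Delta_j=t_{j+1}-t_j,\qquad w_j=\sqrt{\Delta_j},\qquad\kappa_j=\kappa/h_j.$$
Let $k$ be the largest index with $h_k^3\ge\kappa^2$, and put $T=t_k$. Then $k\le1/\kappa\le N^{1/3}$ and $\kappa_j\le\kappa^{1/3}$. The steps $\Delta_j$ decrease, and $\Delta_j\asymp h_j\sqrt{\kappa/(j+1)}$. Hence
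$$\Delta_{j+1}\asymp\Delta_j,\qquad\sum_j\Delta_j^2\lesssim\kappa,\qquad\sum_j\frac{\Delta_j}{h_j^2}\lesssim1,\qquad\sum_j\kappa_j\lesssim1,\qquad\Delta_{k-1}\kappa_{k-1}\asymp\kappa^2.\tag{6.1}$$

### 6.2 The iteration

We first allow the algorithm to solve (2.1) and (6.2) exactly. Section 9.1 removes both idealizations.

From now on $B,X,M$ take values in $\mathbb R^N$, and (2.1) is solved coordinatewise. Write $f_j=M_{t_j}/\sqrt N$ and $f=f_k$. Let $P_j$ be the projection onto $\mathcal V_j=\{q_0,\dots,q_{j-1}\}^\perp$. The algorithm keeps a symmetric operator $W_j$ on $\mathcal V_j$, starting from $W_0=A$. For $j=0,\dots,k-1$, it performs the following steps.

1. **Form the data.** Set $D_j=\operatorname{diag}a(t_j,X_{t_j})+I/N$. Set $u_j=P_jf_j/w_j$ for $j\ge1$, and $u_0=\sqrt{\kappa/N}\,\mathbf 1$.

2. **Solve for the query.** Let $q_j$ maximize
$$q^\top W_jq-(q-u_j)^\top D_j^{-1}(q-u_j)\quad\text{over }q\in\mathcal V_j,\ |q|=1.\tag{6.2}$$
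Its multiplier $\mu_j$ is defined by $W_jq_j=P_jD_j^{-1}(q_j-u_j)+\mu_jq_j$.

3. **Correct the output.** Draw $J_j\sim\mathcal N(0,2/N)$ and $\zeta_j^\circ\sim\mathcal N(0,I/N)$. Set
$$x_j=\tfrac12(q_j^\top W_jq_j-J_j),\qquad\zeta_j=W_jq_j-x_jq_j+(I-P_j)\zeta_j^\circ.$$
Note that $J_j=q_j\cdot\zeta_j-x_j$.

4. **Advance the diffusion.** Set $B_{t_{j+1}}-B_{t_j}=\sqrt N\,w_j\zeta_j$. Interpolate by independent Brownian bridges, and solve (2.1) up to time $t_{j+1}$.

5. **Repair the matrix.** Put $\Gamma_j=(D_j^{-1}+\mu_j)|_{\mathcal V_{j+1}}$. Let $G_j(Y)=(\Gamma_j-Y)^{-1}$ if $\Gamma_j\succ Y$, and $G_j(Y)=0$ otherwise. Let $n$ be the least power of two with $n\ge N^{5/3}$, and put $\theta=\pi/(2n)$. Start from $Y=W_j|_{\mathcal V_{j+1}}$ and a fresh $\Pi\sim\mathrm{GOE}(\mathcal V_{j+1})$. Repeat $n$ times:
$$\Pi\leftarrow\Pi-\tfrac\theta NG_j(Y);\qquad(Y,\Pi)\leftarrow(Y\cos\theta+\Pi\sin\theta,\ \Pi\cos\theta-Y\sin\theta);\qquad\Pi\leftarrow\Pi-\tfrac\theta NG_j(Y).$$
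Set $W_{j+1}=-\Pi$. Write $Y_{j,i}$ for the value of $Y$ after $i$ repetitions, and $Y_j^+=Y_{j,n}$.

After the last round, the algorithm rounds $M_T\in[-1,1]^N$ one coordinate at a time, never decreasing the off-diagonal part of $H_N$, as in [AMS21].

### 6.3 Quantities used in the proofs

Step 5 rotates $(Y,\Pi)$ through a total angle $\pi/2$, with negative semidefinite kicks to $\Pi$. Run it backward from $(Y_j^+,-W_{j+1})$. With $c_l=2\theta/N$ for $l<n$ and $c_n=\theta/N$, this gives
$$Y_{j,i}=\cos(i\theta)W_{j+1}+\sin(i\theta)Y_j^+-\sum_{l>i}c_l\sin((l-i)\theta)\,G_j(Y_{j,l}).$$
Taking $i=0$, we obtain
$$W_{j+1}=W_j|_{\mathcal V_{j+1}}+R_j,\qquad R_j=\sum_{l=1}^nc_l\sin(l\theta)\,G_j(Y_{j,l})\succeq0.\tag{6.3}$$
Extend $R_j$ by zero and define the repaired matrix $\widehat A=A+\sum_jR_j$. By induction, $\widehat A|_{\mathcal V_j}=W_j+\sum_{l\ge j}R_l$. Therefore, on every outcome,
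$$q_j^\top\widehat Aq_j=2q_j\cdot\zeta_j-J_j,\qquad P_{j+1}\widehat Aq_j=P_{j+1}\zeta_j,\qquad\widehat A|_{\mathcal V_k}=W_k,\tag{6.4}$$
$$Y_{j,i}\preceq\cos(i\theta)\,\widehat A|_{\mathcal V_{j+1}}+\sin(i\theta)\,Y_j^+.\tag{6.5}$$

## 7 Estimates for the Parisi diffusion

In this section $B$ is a Brownian motion for a filtration $(\mathcal F_t)$, and $\zeta_j$ are its normalized increments. Statements about scalars refer to one coordinate.

### 7.1 Decorrelation of the curvature

**Lemma 7.1.** *We have $\gamma(t)\ge ct$ on $[0,1)$. For $0\le s\le t\le T$,*
$$\|a(t,\cdot)\|_\infty\lesssim\frac1{h(t)},\qquad g(t)\approx h(t),\qquad\gamma(t)\approx\frac t{h(t)},\qquad\mathbb E(a_t-a_s)^2\approx1-\frac{h(t)}{h(s)}.$$

*Proof.* The first two estimates follow from (5.5) and $1=\mathbb Ea_t^2\le\|a(t,\cdot)\|_\infty g(t)$.

We next show $\gamma(t)\asymp t$ on $[0,1/4]$; see [AL26] for the analogue at positive temperature. On this interval $\mathbb Ea_t^3\asymp1$. By (5.4) and monotonicity of $\gamma$, it suffices to prove $\mathbb Ea_x(t,X_t)^2\asymp t$. The upper bound holds because $a_x$ is odd and Lipschitz in $x$.

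For the lower bound, we use that $-a_x\ge0$ for $x>0$ [Che26, Section 3.1]. By (5.3), $-a_x(t,X_t)$ is a supermartingale while $X$ is positive. The function $a(1/2,\cdot)$ is not constant, since $m$ is bounded and $\mathbb Ea_{1/2}^2=1$. So $-a_x(1/2,\cdot)\ge c$ on some interval $I\subset(0,\infty)$.

Start the diffusion from $x\in(0,1]$ at time $t\le1/4$. Its drift is nonnegative on $(0,\infty)$. By comparison with Brownian motion, it hits $2$ before $0$ within time $1/8$ with probability at least $cx$. Since its drift is bounded, it then stays positive and lies in $I$ at time $1/2$ with probability at least $c$. Thus $-a_x(t,x)\ge cx$, which gives the lower bound.

Now let $t\ge1/4$, and write the second estimate as $L^{-C}h\le g\le L^Ch$. If $2L^{2C}h(t)>1$, then $\gamma(t)\ge c\gtrsim1/h(t)$. Otherwise choose $t'<t$ with $h(t')=2L^{2C}h(t)$. Then
$$h(t)\le g(t')-g(t)\le\gamma(t)(1-t')\le\gamma(t)h(t')^2.$$
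Together with (5.5), this proves $\gamma\approx t/h$. Integrating gives $g(s)-g(t)\approx h(s)-h(t)$.

Finally, let $\phi(t)=\mathbb Ea_sa_t$. Then $\mathbb E(a_t-a_s)^2=2(1-\phi)$ and $\phi'=-\gamma\,\mathbb Ea_sa_t^2$. By Cauchy–Schwarz, $\phi^2/g(s)\le\mathbb Ea_sa_t^2\le\|a(s,\cdot)\|_\infty$. Considering separately the case $\phi(t)\le1/2$, we obtain
$$\frac{g(s)-g(t)}{4g(s)}\le1-\phi(t)\le\|a(s,\cdot)\|_\infty\,(g(s)-g(t)).\qquad∎$$

### 7.2 Coordinate averages

Define
$$\xi_j=\frac{f_{j+1}-f_j}{w_j},\qquad r_j=\xi_j-D_j\zeta_j,\qquad\bar g_j=\frac1{\Delta_j}\int_{t_j}^{t_{j+1}}g.$$

**Lemma 7.2.** *The following hold w.o.p.*

*(a) $\langle D_j\rangle\lesssim h_j$, $\ \langle D_j^2\rangle=1+\widetilde o(\kappa_j)$, $\ |\xi_j|^2=1+\widetilde o(\kappa_j)$, and $|r_j|^2\approx\kappa_j$. For $l>j$, $\ \langle(D_l-D_j)^2\rangle\approx(l-j)\kappa_j$.*

*(b) For any given $\mathcal F_{t_j}$-measurable unit vector $v$,*
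$$|v\cdot\xi_j|+|v\cdot r_j|\lesssim\frac1{h_j\sqrt N},\qquad\max_{l\ge j}|v\cdot(f_l-f_j)|\lesssim\frac1{\sqrt N},\qquad\Big|\sum_{l\ge j}w_l(v\cdot\zeta_l)\,v\cdot(f-f_l)\Big|\lesssim\frac1N.$$

*(c) $\zeta_j\cdot(f-f_j)=w_j\bar g_j+\widetilde O(N^{-1/2})$, and $1-|f|^2\lesssim\kappa$.*

*Proof.* The shift $I/N$ in $D_j$ is smaller than every stated error, so we ignore it.

(a) Consider iid nonnegative variables with mean $\mathsf m$ and subexponential norm $\lesssim R$. By truncation and Bernstein's inequality, their average is $\mathsf m+\widetilde O(\sqrt{\mathsf mR/N}+R/N)$ w.o.p. The coordinates of $\sqrt N\xi_j$ and $\sqrt Nr_j$ are
$$w_j^{-1}\int_{t_j}^{t_{j+1}}a_t\,dB_t\qquad\text{and}\qquad w_j^{-1}\int_{t_j}^{t_{j+1}}(a_t-a_{t_j})\,dB_t.$$
Their quadratic variations are $\lesssim h_j^{-2}$. Their second moments are $1$ and, by Lemma 7.1, $\approx\kappa_j$. The first four claims follow with $R=h_j^{-2}$. For the last, use Lemma 7.1 and $R=h_k^{-2}$, for which $R/N\ll\kappa$.

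(b) The first two bounds follow from the quadratic variations, using $\int_0^T\|a(t,\cdot)\|_\infty^2dt\lesssim1$. The last sum equals
$$\Big(\sum_{l\ge j}w_l\,v\cdot\zeta_l\Big)\,v\cdot(f-f_j)-\sum_{l\ge j}w_l(v\cdot\zeta_l)\,v\cdot(f_l-f_j).$$
The first term is a product of two factors $\widetilde O(N^{-1/2})$. The second is a martingale with conditionally Gaussian increments and total conditional variance $\widetilde O(N^{-2})$.

(c) Since $|m|\le1$, both quantities are averages of iid subgaussian variables. Their means are $w_j\bar g_j$ and $1-T\le\kappa$. ∎

### 7.3 Cancellation of the leading fluctuations

Put $\bar g_k=0$ and $\pi_j=\bar g_{j-1}-\bar g_j\ge0$. Then $\sum_j\pi_j\le1$, and $\pi_j\lesssim\kappa$ for $j<k$. The following average will be the output energy up to an error $\widetilde O(\kappa^2)$.

**Lemma 7.3.** *W.o.p.,*
$$\Xi:=\sum_{j<k}w_j\,\zeta_j\cdot(f-f_j)+\frac12\sum_{j=1}^k\pi_j\,(2f_j\cdot f-|f_j|^2-t_j)=\mathcal P_*+\widetilde O(\kappa^2).$$

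*Proof.* In one coordinate, put $\psi_t=2M_tM_T-M_t^2-t$. Then $\Xi$ is the average of $N$ independent copies of the subgaussian variable
$$\Xi_1=B_TM_T-\sum_jM_{t_j}(B_{t_{j+1}}-B_{t_j})+\tfrac12\sum_j\pi_j\psi_{t_j}.$$
Its mean is $\int_0^Tg=\mathcal P_*+\widetilde O(h_k^3)$, and $h_k^3\asymp\kappa^2$.

Since $d\Phi(t,X_t)=M\,dB+\frac12\gamma M^2dt$, the continuous analogue of $\Xi_1$ satisfies
$$\Xi_0:=B_TM_T-\int_0^TM\,dB+\tfrac12\int_0^T\gamma\psi_t\,dt=X_TM_T-\Phi(T,X_T)+\text{const}.$$
By (5.6), it ranges over an interval of length $\lesssim h_k\le\sqrt\kappa$.

The stochastic integrals in $\Xi_1$ and $\Xi_0$ differ in $L^2$ by at most $(\sum_j\Delta_j^2)^{1/2}\lesssim\sqrt\kappa$. Let $\chi_j$ be the piecewise linear hat function at $t_j$ on $[0,T]$. Then $\pi_j=\int\gamma\chi_j+g(T)\mathbf 1\{j=k\}$. Also $\psi_0=0$ and $\|\psi_t-\psi_s\|_{L^2}\le5\sqrt{|t-s|}$. So the remaining terms differ in $L^2$ by $\lesssim g(T)+\kappa\sum_jw_j\lesssim\sqrt\kappa$.

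Hence $\operatorname{Var}\Xi_1\lesssim\kappa$. Truncation and Bernstein's inequality bound the deviation of $\Xi$ by $\widetilde O(\sqrt{\kappa/N}+1/N)=\widetilde O(\kappa^2)$. ∎

## 8 Finite-dimensional analysis of IQ-IAMP

### 8.1 A positivity criterion

Let $q_l$ be finitely many orthonormal vectors in a subspace $\mathcal V$, and fix $\zeta_l\in\mathbb R^N$ and $J_l\in\mathbb R$. Let $Y$ be a symmetric operator on $\mathcal V$ of the form (6.4). That is, $q_l^\top Yq_l=2q_l\cdot\zeta_l-J_l$, and $v^\top Yq_l=v\cdot\zeta_l$ whenever $v\in\mathcal V$ is orthogonal to $q_l$ and all earlier queries. The block of $Y$ orthogonal to all queries is a GOE.

Let $D\succ0$ on $\mathbb R^N$, $b\in\mathbb R$ and $h\in(0,1]$ satisfy
$$\|D\|\lesssim1/h,\qquad0\le1-\langle D^2\rangle\lesssim\kappa/h,\qquad b-\langle D\rangle\gtrsim\kappa^2/h.\tag{8.1}$$
Let $Q,Z,\mathsf d$ be the matrices with columns $q_l$, $\zeta_l$ and $d_l=q_l-D\zeta_l$. Define
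$$\mathcal E(\beta)=\sum_l\beta_l^2\,(b+J_l-\zeta_l^\top D\zeta_l)+2\sum_{l<l'}\beta_l\beta_{l'}\,d_l\cdot\zeta_{l'}.$$

**Lemma 8.1.** *Let $s_l\ge s\ge\kappa/h$ satisfy $\sum_l1/s_l\lesssim1/\kappa$, and put $|\beta|_s^2=\sum_ls_l\beta_l^2$. Suppose that, for all $\beta$,*
$$|DZ\beta|\le|\beta|,\qquad|\mathsf d\beta|^2+|\beta|^2-|DZ\beta|^2\gtrsim|\beta|_s^2,\qquad-\mathcal E(\beta)\ll\kappa|\beta|_s^2.\tag{8.2}$$
*Then w.o.p., for all $v=Q\beta+v_\perp\in\mathcal V$ with $Q^\top v_\perp=0$,*
$$v^\top(D^{-1}+b-Y)v\gtrsim hs\,|\beta|_s^2+\kappa^2|v_\perp|^2.\tag{8.3}$$

*Proof.* Extend the GOE block to a GOE $W$ on the orthogonal complement $\mathcal U$ of the queries in $\mathbb R^N$. Put $y=\mathsf d\beta+v_\perp$. Expanding both sides shows that
$$v^\top(D^{-1}+b-Y)v=y^\top D^{-1}y+b|v_\perp|^2-v_\perp^\top Wv_\perp+\mathcal E(\beta).\tag{8.4}$$

Let $S=Q^\top\mathsf d$, so that $Q^\top y=S\beta$. The left side of the middle condition in (8.2) equals $2\beta^\top S\beta$. Therefore $S$ is invertible, and $|\beta|_s^2\lesssim|\beta||S\beta|$ gives $|S\beta|^2\gtrsim s|\beta|_s^2$.

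If $\beta$ is column $l$ of $S^{-1}$, then $s_l\beta_l^2\lesssim\beta^\top S\beta=\beta_l$. Hence $|\mathsf d\beta|^2\le2\beta_l\lesssim1/s_l$, and $\|\mathsf dS^{-1}\|_{\rm F}^2\lesssim1/\kappa$. Since $Q^\top\mathsf dS^{-1}=I$, the number of queries is also $\lesssim1/\kappa$.

The map $U=I-\mathsf dS^{-1}Q^\top$ has range $\mathcal U$ and sends $y$ to $v_\perp$. Define
$$\widetilde D=\big(D^{-1}-QQ^\top/(2\|D\|)\big)^{-1}\preceq2D,\qquad D'=U\widetilde DU^\top.$$
Then $D'\succ0$ on $\mathcal U$, and $v_\perp^\top D'^{-1}v_\perp\le y^\top\widetilde D^{-1}y$. The rank and Frobenius bounds above give $\|D'-D\|_1\lesssim1/(h\kappa)$.

Put $\eta=(b-\langle D\rangle)/2$. Concavity gives $\log\det(I+\lambda D')\le\log\det(I+\lambda D)+\lambda\|D'-D\|_1$. Also $\log(1+z)\le z-z^2/2+z^3/3$ for $z>-1$. So Lemma 5.1(a) yields
$$2\log\mathbb P\{W\not\preceq D'^{-1}+b-\eta\}\le N\Big[-\lambda\eta+\frac{\lambda^2}2(1-\langle D^2\rangle)+\frac{\lambda^3}3\|D\|\Big]+\lambda\|D'-D\|_1.$$
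Take $\lambda=L^{-C}\kappa$ with $C$ large. By (8.1), the bracket is at most $-\lambda\eta/2$. By (5.1), $\|D'-D\|_1\ll N\eta$. Since $N\lambda\eta\gtrsim N\kappa^3$, the probability is negligible.

Outside this event, (8.4) is at least $|S\beta|^2/(2\|D\|)+\eta|v_\perp|^2+\mathcal E(\beta)$. The last term is absorbed because $hs\ge\kappa$. ∎

### 8.2 The law of an implicit query

We consider one round and drop its index. Let $h\in[\kappa^{2/3},1]$ and $\bar\kappa=\kappa/h$. Call $(\mathcal V,D,u)$ *regular* if $\mathcal V$ has codimension at most $k$, $u\in\mathcal V$, $D\succ0$, and
$$\|D\|\lesssim1/h,\qquad\langle D\rangle\lesssim h,\qquad\langle D^2\rangle=1+\widetilde o(\bar\kappa),\qquad|u|^2\approx\bar\kappa.\tag{8.5}$$
The exponents of $L$ here are fixed once, larger by one than those in Section 7.

Write $P$ for the projection onto $\mathcal V$, and $D_v=(D^{-1}+v)^{-1}$. For a subspace $\mathcal U$, let $D_v^{\mathcal U}$ be the inverse of $(D^{-1}+v)|_{\mathcal U}$, extended by zero. Then $0\preceq D_v^{\mathcal U}\preceq D_v$, and the difference has rank $\operatorname{codim}\mathcal U$. For $v\ge0$ and codimension at most $k+1$, (5.1) therefore gives
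$$\langle D_v-D_v^{\mathcal U}\rangle\ll\kappa\bar\kappa,\qquad|\langle D_v^2-(D_v^{\mathcal U})^2\rangle|+\langle(D_v-D_v^{\mathcal U})^2\rangle\ll\bar\kappa^2.\tag{8.6}$$

We compare (6.2) with the *auxiliary problem* of maximizing $2\zeta\cdot q-(q-u)^\top D^{-1}(q-u)$ over the unit sphere of $\mathcal V$. Its multiplier $\delta$ is defined by $P\zeta=PD^{-1}(q-u)+\delta q$.

**Lemma 8.2.** *There is a deterministic $\delta_*\approx\kappa$ such that, for regular data and $\zeta\sim\mathcal N(0,I/N)$, the following hold w.o.p. The auxiliary maximizer $q$ is unique, $2\delta_*\le\delta\lesssim\kappa$, and*
$$q=u+D\zeta+\widetilde O(\bar\kappa),\qquad1-\langle D_v^2\rangle\approx\bar\kappa\quad(\delta_*\le v\le\delta).\tag{8.7}$$
*Put $D_*=D_{\delta_*}$. For any $x=\langle D_\delta\rangle+\widetilde o(\kappa\bar\kappa)$, the numbers $J=q\cdot\zeta-x$ and $b=x+\delta-\delta_*$ satisfy*
$$J=\zeta^\top D\zeta-\langle D\rangle+\widetilde o(\kappa\bar\kappa),\qquad b-\langle D_*\rangle\gtrsim\kappa\bar\kappa,\tag{8.8}$$
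$$1-|D_*\zeta|^2\gtrsim\bar\kappa,\qquad b+J-\zeta^\top D_*\zeta\ge0.\tag{8.9}$$

*Proof.* We have $\langle D^2\rangle^2/\langle D\rangle\le\langle D^3\rangle\le\|D\|\langle D^2\rangle$, so $\langle D^3\rangle\approx1/h$. For $0\le v\le1/\|D\|$, it follows that
$$\langle D^2\rangle-\langle D_v^2\rangle\approx v/h,\qquad\langle(D-D_v)^2\rangle\lesssim v^2/h^2.\tag{8.10}$$
The stationarity equation with multiplier $v$ has the solution $q_v=u_v+D_v^{\mathcal V}\zeta$, where $u_v=(I+vD_0^{\mathcal V})^{-1}u$.

We apply (5.2) on a grid of values of $v$ of mesh $N^{-3}$, and extend to all $v$ by Lipschitz continuity. Together with (8.6), this gives
$$|q_v|^2-1=|u_v|^2-\big(\langle D^2\rangle-\langle D_v^2\rangle\big)+\widetilde o(\bar\kappa),\qquad|u_v|^2\approx\bar\kappa.$$
For large $C$, the right side is positive at $v=2\delta_*:=L^{-C}\kappa$ and negative at $v=L^C\kappa$. So it has a zero $\delta$ between them. Since $D^{-1}+\delta\succ0$, the vector $q_\delta$ is the unique maximizer.

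By (8.6) and (8.10), $\langle(D_\delta^{\mathcal V}-D)^2\rangle\lesssim\bar\kappa^2$. Also $|u_\delta-u|\lesssim\bar\kappa$. These bounds and (8.10) give (8.7). By (5.2), they also give
$$q\cdot\zeta-\langle D_\delta^{\mathcal V}\rangle=\zeta^\top D\zeta-\langle D\rangle+\widetilde O(\sqrt{\bar\kappa/N}).$$
With (5.1) and (8.6), this proves the formula for $J$. Next,
$$b-\langle D_*\rangle=x-\langle D_\delta\rangle+\int_{\delta_*}^\delta(1-\langle D_v^2\rangle)\,dv\gtrsim\kappa\bar\kappa.$$
Finally, (8.9) follows by applying (5.2) to $D_*^2$ and to $D-D_*$. ∎

Call $\zeta$ *good* if these conclusions hold. For good $\zeta$, put
$$\mathcal V'=\mathcal V\cap q^\perp,\qquad E=D_\delta^{\mathcal V'},\qquad\eta=L^{-C_0}\kappa\bar\kappa,\qquad x_\pm=\langle E\rangle\pm\eta.$$
Let $p,\bar p$ be the polynomials of Lemma 5.1(c) for $E$ on $\mathcal V'$, and let $\varphi$ be the $\mathcal N(0,1/N)$ density. By (8.6), Lemma 8.2 applies to every $x\in[x_-,x_+]$. By (8.8), the hypothesis of Lemma 5.1(c) then holds with $y=\delta_*-\delta$. In particular, $\bar p(x)>0$.

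Define the *reference law* of $(q,\zeta,x,Y)$ as follows.

- Draw $\zeta\sim\mathcal N(0,I/N)$, stop if it is not good, and let $q$ be the auxiliary maximizer.
- Draw $x\in[x_-,x_+]$ with density proportional to $\varphi\bar p$. Put $\mu=x+\delta$ and $\Gamma=(D^{-1}+\mu)|_{\mathcal V'}$.
- Draw $Y$ from $\mathrm{GOE}(\mathcal V')$ reweighted by $\det_+(\Gamma-Y)$.

**Proposition 8.3.** *Let the data be regular and $W\sim\mathrm{GOE}(\mathcal V)$. The law of the tuple $(q,\zeta,x,W|_{\mathcal V'})$ produced by steps 2 and 3 is within negligible total variation distance of the reference law. Moreover, w.o.p. $(D^{-1}+\mu)|_{\mathcal V}-W\succeq N^{-2/3}$.*

*Proof.* *Positivity.* A tuple determines $W$ through $Wq=P\zeta+xq$ and $W|_{\mathcal V'}=Y$. For a reference tuple, $q$ is then a critical point of (6.2) with multiplier $\mu$. Let $\mathcal A$ be the event $(D^{-1}+\mu)|_{\mathcal V}-W\succeq N^{-2/3}$. On $\mathcal A$, the vector $q$ is the unique maximizer of (6.2).

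Fix a good $\zeta$ and $x\in[x_-,x_+]$, and note that $D^{-1}+\mu=D_*^{-1}+b$. By (8.7)–(8.9), Lemma 8.1 applies to $(D_*,b)$ with one query and $s_1=s=\bar\kappa$. Since $N^{-2/3}\ll\kappa^2$, the event $\mathcal A$ holds w.o.p. when $Y$ is a GOE. Both $\mathbf 1_{\mathcal A}$ and $\det_+(\Gamma-Y)$ are nonincreasing in $Y$. By Lemma 5.1(b), $\mathcal A$ holds w.o.p. under the reference law.

*The density.* The component $(I-P)\zeta$ is an independent Gaussian in both constructions, and we condition on it. Fix a unit vector $q\in\mathcal V$. The components of $Wq$ and of $P\zeta$ orthogonal to $q$ have the same Gaussian law. In both problems, $q$ is critical exactly when that component equals the corresponding component of $PD^{-1}(q-u)$.

For fixed $q$, the variables $c=(q^\top Wq+J)/2$ and $x=(q^\top Wq-J)/2$ are independent $\mathcal N(0,1/N)$. They are independent of that component and of $Y$. In the auxiliary problem, $c=q\cdot\zeta$ is likewise $\mathcal N(0,1/N)$.

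Thus the Kac–Rice formulas for the two problems, jointly in $(q,c)$, have the same Gaussian factors. Their Jacobians are $|\det(\Gamma-Y)|$ and $p(0)$, respectively. Consequently, on $\mathcal A$, the true law has density $\det(\Gamma-Y)/p(0)$ with respect to the law under which $\zeta$ is Gaussian, $q$ is the auxiliary maximizer, $x$ has density $\varphi$, and $Y$ is a GOE. Its density with respect to the reference law on $\mathcal A$ is therefore
$$\frac{\mathbb E_{\rm GOE}\det_+(\Gamma-Y)}{\bar p(x)}\cdot\frac1{p(0)}\int_{x_-}^{x_+}\varphi\bar p.$$
The first factor is at least one by Lemma 5.1(c). It remains to show that the second differs negligibly from one.

*The normalization.* The formula $\bar p=e^{-\partial^2/(2N)}p$ says that
$$\varphi(x)\bar p(x)=\frac N{2\pi i}\int p(z)\,e^{Nz^2/2-Nzx}\,dz$$
along any vertical line. Take the line $\operatorname{Re}z=\lambda:=L^{-3C_0/2}\kappa$ and integrate over $x$. Moving the term with $x_-$ across the pole at zero gives
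$$\int_{x_-}^{x_+}\varphi\bar p=p(0)+I_--I_+,\qquad I_\pm=\frac1{2\pi i}\int_{\operatorname{Re}z=\pm\lambda}p(z)\,e^{Nz^2/2-Nzx_\pm}\,\frac{dz}z.$$
By (8.6) and (8.7), $1-\langle E^2\rangle\approx\bar\kappa$. Since $\lambda\|E\|\ll\bar\kappa$, we have $\langle(E^{-1}\pm\lambda)^{-2}\rangle\le1-1/N$. Hence $|p(\pm\lambda+it)|\le p(\pm\lambda)e^{(N-1)t^2/2}$. Using the cubic bound on $\log(1+z)$ again,
$$\frac{|I_\pm|}{p(0)}\le\frac1\lambda\exp\Big\{N\Big[-\lambda\eta+\frac{\lambda^2}2(1-\langle E^2\rangle)+\frac{\lambda^3}3\|E\|\Big]\Big\}\le Ne^{-N\lambda\eta/2}.$$
This is negligible, because $N\lambda\eta\ge L^{C_0/2}$. ∎

### 8.3 Restoring the GOE law

**Proposition 8.4.** *In the setting of Proposition 8.3, let $(Y^+,W^+)$ be the output of step 5. Apart from a part of negligible mass, the law of $(q,\zeta,x,Y^+,W^+)$ is at most $e^{CN^{-1/3}}$ times the following law: $(q,\zeta,x,Y^+)$ has the reference law and, given this tuple, $W^+\sim\mathrm{GOE}(\mathcal V')$.*

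*Proof.* We may start step 5 from the reference law. Given $(\zeta,x)$, the pair $(Y,\Pi)$ then has density proportional to $e^{-\mathcal H}$, where
$$\mathcal H(Y,\Pi)=\tfrac N4\big(\|Y\|_{\rm F}^2+\|\Pi\|_{\rm F}^2\big)-\log\det{}_+(\Gamma-Y).$$
By Proposition 8.3, it lies w.o.p. in $\mathcal G=\{\Gamma-Y\succeq N^{-2/3},\ \|Y\|\le3,\ \|\Pi\|\le3\}$.

One repetition consists of two shears and a rotation, so it is a volume-preserving bijection. Suppose that it starts in $\mathcal G$. During the rotation $Y$ moves by $O(\theta)$ in norm, so $\|G(Y)\|\le2N^{2/3}$ throughout. Let $\psi(t)$ be $-\log\det(\Gamma-Y)$ at angle $t\in[0,\theta]$. Then $|\psi'''|\le CN^3$. Expanding the squared norms across the two kicks shows that $\mathcal H$ changes by
$$\psi(\theta)-\psi(0)-\frac\theta2\big(\psi'(0)+\psi'(\theta)\big)+\frac{\theta^2}{4N}\big(\|G_{\rm end}\|_{\rm F}^2-\|G_{\rm start}\|_{\rm F}^2\big)=O(N^3\theta^3+N^{4/3}\theta^2)=O(N^{-2}).$$

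Restrict $e^{-\mathcal H}$ to the trajectories whose first $i\le n$ repetitions all start in $\mathcal G$. Its image after $i$ repetitions is then at most $e^{CN^{-1/3}}e^{-\mathcal H}$. It follows that a first exit from $\mathcal G$ at step $i$ has negligible probability. Summing over $i$, and then applying the same bound with $i=n$, proves the claim, since $-\Pi$ is a GOE whenever $\Pi$ is. ∎

The *record* of a run consists of $B$, the tuples $(q_j,x_j,Y_j^+)$, and $W_k$. Define a law $\mathbb Q$ on records as follows.

- $B$ is a Brownian motion, and $q_j$ is the auxiliary maximizer for $\zeta_j$ and the data $(\mathcal V_j,D_j,u_j)$.
- Given $B$, the pairs $(x_j,Y_j^+)$ and the matrix $W_k$ are independent. The pairs have their reference laws, and $W_k\sim\mathrm{GOE}(\mathcal V_k)$.
- The construction stops if the data are not regular with $h=h_j$, or if $\zeta_j$ is not good.

Under $\mathbb Q$, the query $q_j$ is $\mathcal F_{t_{j+1}}$-measurable. Put $r_0'=r_0-u_0$, and $r_j'=r_j$ for $j\ge1$. By Lemma 7.2, $|r_j'|^2\approx\kappa_j$ for all $j$.

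**Lemma 8.5.** *Under $\mathbb Q$, w.o.p. the construction does not stop, and for all $j<k$,*
$$P_{j+1}f_{j+1}=w_j\big(r_j'+\widetilde O(\kappa_j)\big),\qquad q_j\cdot f=w_j+\widetilde O(w_j\kappa_j+N^{-1/2}).\tag{8.11}$$
*Every event of the record that holds w.o.p. under $\mathbb Q$ also holds w.o.p. for the algorithm.*

*Proof.* The conditions on $D_j$ in (8.5) come from Section 7. Suppose that $|u_j|^2\approx\kappa_j$, as is true for $j=0$. Let $v=P_jf_{j+1}/w_j=P_jf_j/w_j+P_j\xi_j$.

Applying Lemma 7.2(b) to each earlier query gives $|(I-P_j)\xi_j|\lesssim\sqrt{k/N}/h_j\le\kappa_j$. By Lemma 7.2 and (8.7),
$$|v|^2=1+\widetilde O(\kappa_j),\qquad v=q_j+r_j'+\widetilde O(\kappa_j).$$
Hence $2q_j\cdot v=1+|v|^2-|v-q_j|^2=2+\widetilde O(\kappa_j)$. Subtracting $(q_j\cdot v)q_j$ from $v$ gives the first formula. The second follows because $q_j\cdot(f-f_{j+1})=\widetilde O(N^{-1/2})$.

Since $\kappa_j\ll\sqrt{\kappa_j}$, we obtain $|u_{j+1}|\asymp|r_j'|$. Thus the next round is regular, and the exponents in (8.5) do not grow with $j$.

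For the last claim, apply Proposition 8.4 successively, up to the first irregular round. Each application leaves the next matrix conditionally GOE under the dominating law. The factors multiply to at most $e^{CkN^{-1/3}}\le e^C$, and the exceptional masses have a negligible sum. ∎

By (8.11) and (6.1), w.o.p.
$$|P_kf|^2\lesssim\kappa^2,\qquad\sum_{j\le k}|P_jf_j|^2\lesssim\kappa,\qquad(q_j\cdot f)^2\lesssim\Delta_j.\tag{8.12}$$

### 8.4 Energy for the repaired matrix

**Lemma 8.6.** *W.o.p., $\frac12f^\top\widehat Af=\mathcal P_*+\widetilde O(\kappa^2)$.*

*Proof.* Put $\beta_j=q_j\cdot f$ and $\omega_j=\zeta_j\cdot P_jf$. By (6.4),
$$\tfrac12f^\top\widehat Af=\sum_j\beta_j\omega_j-\tfrac12\sum_j\beta_j^2J_j+\tfrac12(P_kf)^\top W_k(P_kf).$$
The last term is $\widetilde O(\kappa^2)$ by (8.12). By (8.11) and (6.1), $\sum_j(\beta_j-w_j)^2\lesssim\kappa^2$, so $\sum_j|\beta_j^2-\Delta_j|\lesssim\kappa$. In the algorithm, the $J_j$ are iid $\mathcal N(0,2/N)$. The middle term is therefore $\widetilde O\big((\sum_j\Delta_j^2/N)^{1/2}+\kappa/\sqrt N\big)=\widetilde O(\kappa^2)$.

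For the first term we work under $\mathbb Q$. Write
$$\omega_j=\zeta_j\cdot(f-f_j)+\zeta_j\cdot P_jf_j-\sum_{l<j}(q_l\cdot\zeta_j)\,q_l\cdot(f-f_j).\tag{8.13}$$
By Lemma 7.2, $\omega_j=w_j\bar g_j+\widetilde O(N^{-1/2})$, so $\sum_j(\omega_j-w_j\bar g_j)^2\lesssim\kappa^2$. Cauchy–Schwarz and the identity $2w_j(\beta_j-w_j)=\beta_j^2-\Delta_j-(\beta_j-w_j)^2$ give
$$\sum_j\beta_j\omega_j=\sum_jw_j\omega_j+\tfrac12\sum_j\bar g_j(\beta_j^2-\Delta_j)+\widetilde O(\kappa^2).\tag{8.14}$$

Insert (8.13) into the first sum on the right. The middle term of (8.13) contributes a martingale with conditionally Gaussian increments and total conditional variance $\lesssim\kappa/N$. The last term contributes $\widetilde O(k/N)$, by the third bound of Lemma 7.2(b) for each $q_l$. Both contributions are $\widetilde O(\kappa^2)$.

Summation by parts turns the second sum in (8.14) into $\sum_{j=1}^k\pi_j(|(I-P_j)f|^2-t_j)$. By Lemma 7.2(b),
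$$\begin{aligned}|(I-P_j)f|^2&=|f_j|^2-|P_jf_j|^2+2(f_j-P_jf_j)\cdot(f-f_j)+|(I-P_j)(f-f_j)|^2\\&=2f_j\cdot f-|f_j|^2+\widetilde O\big(|P_jf_j|^2+k/N\big).\end{aligned}$$
By (8.12), these errors sum to $\widetilde O(\kappa^2)$ against the weights $\pi_j$. Thus (8.14) equals $\Xi+\widetilde O(\kappa^2)$, and Lemma 7.3 completes the proof. ∎

### 8.5 The cost of the repairs

An operator-norm bound on $R_j$ is too weak here. We use instead that $f$ is spread over many later queries, whose curvature matrices decorrelate from $D_j$.

**Lemma 8.7.** *W.o.p., $\sum_jf^\top R_jf\lesssim\kappa^2$.*

*Proof.* Fix $j$ and $1\le i\le n$. Put $\mathsf c=\cos(i\theta)$, $\mathsf s=\sin(i\theta)$, and
$$s=\kappa_j+\mathsf s^2,\qquad s_l=s+(l-j)\kappa_j\quad(j<l<k).$$
Then $\sum_l1/s_l\lesssim1/\kappa_j$. Since $\kappa_l=\kappa_j+(l-j)\kappa_j\kappa_l$, we also have
$$\kappa_l\le s_l,\qquad\kappa_l\le\kappa_j+\kappa^{1/3}s_l.\tag{8.15}$$
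We claim that w.o.p., for all $v=\sum_{l>j}\beta_lq_l+v_\perp$ with $v_\perp\in\mathcal V_k$,
$$v^\top(\Gamma_j-\mathsf c\widehat A-\mathsf sY_j^+)v\gtrsim h_js\,|\beta|_s^2+\kappa^2|v_\perp|^2.\tag{8.16}$$

*Reduction to Lemma 8.1.* By (6.4), this is an event of the record, so we work under $\mathbb Q$. It is nonincreasing in $Y_j^+$. By Lemma 5.1(b), applied conditionally on the rest of the record, we may replace $Y_j^+$ by an independent GOE $W'$.

Generate $W'$ from independent variables $\zeta_l'\sim\mathcal N(0,I/N)$ and $y_l'\sim\mathcal N(0,2/N)$ and a GOE on $\mathcal V_k$, by setting $P_{l+1}W'q_l=P_{l+1}\zeta_l'$ and $q_l^\top W'q_l=y_l'$. Then $\mathsf c\widehat A+\mathsf sW'$ has the form required in Section 8.1 on $\mathcal V_{j+1}$, with
$$\widetilde\zeta_l=\mathsf c\zeta_l+\mathsf s\zeta_l',\qquad\widetilde J_l=\mathsf cJ_l+\mathsf s(2q_l\cdot\zeta_l'-y_l')=\mathsf cJ_l+\widetilde O(\mathsf s/\sqrt N).$$
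Let $(D,b)$ be the pair $(D_*,b)$ of round $j$. Then $\Gamma_j=(D^{-1}+b)|_{\mathcal V_{j+1}}$, and (8.1) holds with $h=h_j$ by Lemma 8.2. The matrix $D$ is $\mathcal F_{t_j}$-measurable. It remains to verify (8.2). Below, the past of step $l$ includes the earlier $\zeta'$.

*First condition.* The matrix $Z$ with columns $\widetilde\zeta_l$ is Gaussian and independent of $D$. The standard bound on the norm of a Gaussian matrix gives $\|DZ\|\le\langle D^2\rangle^{1/2}+\widetilde O(\sqrt{k/N}/h_j)$. By (8.7) and (5.1),
$$1-\|DZ\|^2\gtrsim\kappa_j.\tag{8.17}$$

*Second condition.* By (8.7) and (8.11),
$$d_l=q_l-D\widetilde\zeta_l=e_l+\frac{w_{l-1}}{w_l}\,r_{l-1}'+\widetilde O(\kappa_l),\qquad e_l:=D_l\zeta_l-D\widetilde\zeta_l.$$
Given the past, $e_l$ is a centered Gaussian vector. Its covariance has norm $\lesssim1/(Nh_l^2)$ and trace
$$\mathsf c\,\langle(D_l-D)^2\rangle+(1-\mathsf c)\big(\langle D_l^2\rangle+\langle D^2\rangle\big)\approx s_l,$$
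by Lemma 7.2(a) and (8.10). Hence $|e_l|^2\approx s_l$.

Consider the Gram matrices of the two families $e_l/\sqrt{s_l}$ and $r_l'/\sqrt{\kappa_l}$. Their diagonal entries are $\approx1$. By (5.2), Lemma 7.2(b) and (8.15), an off-diagonal entry whose larger index is $l$ has square $\lesssim1/(Nh_l^2\kappa_l)=\kappa_l/(N\kappa^2)$. These squares sum to $\lesssim k/(N\kappa^2)\ll1$. Therefore
$$\Big|\sum_l\beta_le_l\Big|^2\approx|\beta|_s^2,\qquad\Big|\sum_l\beta_l(d_l-e_l)\Big|^2\lesssim\sum_l\kappa_l\beta_l^2.$$
For the remainders $\widetilde O(\kappa_l)$ we used Cauchy–Schwarz and $\sum_l\kappa_l\lesssim1$. By (8.15),
$$|\mathsf d\beta|^2\lesssim|\beta|_s^2\lesssim|\mathsf d\beta|^2+\kappa_j|\beta|^2.\tag{8.18}$$
Together with (8.17), this gives the second condition.

*Third condition.* By (8.8), the diagonal coefficient $b+\widetilde J_l-\widetilde\zeta_l^\top D\widetilde\zeta_l$ equals
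$$(b-\langle D\rangle)+\Big[\mathsf c\big(\zeta_l^\top D_l\zeta_l-\langle D_l\rangle\big)-\big(\widetilde\zeta_l^\top D\widetilde\zeta_l-\langle D\rangle\big)\Big]+\widetilde O(\mathsf s/\sqrt N)+\widetilde o(\kappa\kappa_l).$$
The first term is positive. The bracket is a centered quadratic form in $(\zeta_l,\zeta_l')$ whose matrix has squared Frobenius norm $\lesssim Ns_l$. So the bracket is $\widetilde O(\sqrt{s_l/N})$. By (5.1) and (8.15), the negative part of the coefficient is $\ll\kappa s_l$.

For the off-diagonal terms, split the larger index into dyadic ranges $p\le l'-j<2p$. For one range, consider the matrix with entries $\mathbf 1\{l<l'\}\,\widetilde\zeta_{l'}\cdot d_l/\sqrt{s_l}$. It has at most $2p$ rows and columns. Its bilinear form at two fixed unit vectors is a martingale in $l'$ with conditionally Gaussian increments. Stop it when the first bound in (8.18) fails for the columns seen so far. Its total conditional variance is then $\lesssim1/N$.

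A union bound over $1/4$-nets shows that this matrix has norm $\lesssim\sqrt{p/N}$ w.o.p. Since $s_{l'}\ge p\kappa$, the range contributes $\lesssim(N\kappa)^{-1/2}|\beta|_s^2\ll\kappa|\beta|_s^2$ in absolute value. There are $O(L)$ ranges, so the third condition holds. Lemma 8.1 now proves (8.16).

*Conclusion.* By (6.5), the lower bound (8.16) also holds for $\Gamma_j-Y_{j,i}$. Using Cauchy–Schwarz, (8.12) and $\Delta_l\le\Delta_j$,
$$f^\top G_j(Y_{j,i})f=\sup_{v\in\mathcal V_{j+1}}\frac{(f\cdot v)^2}{v^\top(\Gamma_j-Y_{j,i})v}\lesssim\frac1{h_js}\sum_{l>j}\frac{\Delta_l}{s_l}+\frac{|P_kf|^2}{\kappa^2}\lesssim\frac{\Delta_j}{\kappa\sin^2(i\theta)}+1.$$
Insert this into (6.3) and use $\theta\sum_{i=1}^n1/\sin(i\theta)\lesssim1$. We obtain $f^\top R_jf\lesssim(\Delta_j/\kappa+1)/N$. The sum over $j$ is $\lesssim1/(N\kappa)\le\kappa^2$. ∎

### 8.6 Comparison with the optimum

**Lemma 8.8.** *For every $N$, $\ \mathbb P\{\mathrm{OPT}_N>N\mathcal P_*+(C+L)N^{1/3}\}\le e^{-L}$.*

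*Proof.* We use the zero-temperature form of the Guerra–Talagrand bound [Tal07], stated in [AL26, Theorem 1.2]. For all $N$ and $\lambda>0$,
$$\frac1{N\lambda}\log\mathbb Ee^{\lambda\mathrm{OPT}_N}\le\inf_{\gamma'\ge\lambda}\mathcal P(\gamma').$$
The control representation of $\Phi$ [AC17] shows that $\mathcal P$ is $2$-Lipschitz in $L^1$. Since $\gamma(t)\ge ct$, we have $\mathcal P(\max\{\gamma,\lambda\})\le\mathcal P_*+C\lambda^2$. Take $\lambda=N^{-1/3}$ and apply Markov's inequality. ∎

## 9 The relative guarantee and complete work bound

### 9.1 Implementation in the oracle model

**The diffusion.** Replace (2.1) by the Euler scheme on a refinement of the grid with mesh at most $N^{-3}$ and $O(N^3)$ nodes. Let $X$ now denote its continuous interpolation, keep $M_t=m(t,X_t)$, and let $\underline t$ be the last node before $t$. Then $X$ solves (2.1) exactly, driven by
$$B_t'=B_t-\int_0^t\mathfrak d_s\,ds,\qquad\mathfrak d_t=\gamma(t)m(t,X_t)-\gamma(\underline t)m(\underline t,X_{\underline t}).$$
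Under $\mathbb Q$, the process $B$ is Brownian. By (5.5) and the PDE, w.o.p. each coordinate of $M_t-M_{\underline t}$ is $\widetilde O(h_k^{-1}N^{-3/2})$. By monotonicity, $\int_0^T(\gamma(t)-\gamma(\underline t))^2dt\le N^{-3}\gamma(T)^2$. Since $h_k^{-4}\le N$, it follows that $\int_0^T|\mathfrak d_t|^2dt\lesssim1/N$.

Let $\mathbb Q'$ be the Girsanov measure under which $B'$ is Brownian. The last bound shows that $d\mathbb Q'/d\mathbb Q\ge1/2$ w.o.p. under $\mathbb Q$. Lemmas 7.2 and 7.3 hold for $B'$ under $\mathbb Q'$, and hence under $\mathbb Q$. Passing from $B'$ to $B$ changes the sequence $(\zeta_j)_j$ by $\widetilde O(1/N)$ in Euclidean norm, which is within the errors of those lemmas.

Section 8 uses the diffusion only through these two lemmas, its adaptedness, and the deterministic bound on $\|D_j\|$. Its conclusions therefore remain valid.

**The query.** Let $K_\mu=(D^{-1}+\mu)|_{\mathcal V}-W$ and $y=PD^{-1}u$. Where $K_\mu\succ0$, put $\rho(\mu)=1/|K_\mu^{-1}y|$. Then $q=\rho(\mu)K_\mu^{-1}y$ solves (6.2) exactly, with $u$ replaced by $\rho(\mu)u$. Differentiation shows that $\rho$ increases, with
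$$\rho'/\rho\le\|K_\mu^{-1}\|,\qquad|(\log\rho')'|\le3\|K_\mu^{-1}\|.$$

Draw $\rho_0$ uniformly from $[1,1+1/N]$. By bisection in a fixed dyadic partition of $[-N,N]$ with mesh at most $N^{-4}$, find the cell containing the solution of $\rho(\mu)=\rho_0$. Draw $\mu$ uniformly from that cell and use the corresponding $q$.

By Proposition 8.3 for the data $\rho_0u$, w.o.p. this cell exists and $\|K_\mu^{-1}\|\le N$ on it. Given $W$, the part of the law of $\rho(\mu)$ coming from such cells has density at most $N(1+O(N^{-3}))$. It is supported in $[1-2N^{-3},\,1+N^{-1}+2N^{-3}]$. So it is at most $1+O(N^{-2})$ times the uniform law on this interval, which does not depend on $W$.

The implemented round is thus dominated, in the sense of Proposition 8.4, by an exact round in which $u$ is multiplied by an independent factor $1+O(1/N)$. We condition on these factors. They preserve regularity and are absorbed in the error of (8.7).

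**Work and storage.** For independent standard Gaussians, $(g_1^2+g_2^2)/(g_1^2+\dots+g_4^2)$ is uniform on $[0,1]$. The numbers $\cos\theta$ and $\sin\theta$ come from half-angle formulas. Each round performs $O(N^{5/3})$ matrix factorizations and inversions, at cost $O(N^3)$ each. There are at most $N^{1/3}$ rounds. The Euler scheme costs $O(N^4)$, with the bridges generated sequentially. Total work is $O(N^5)$ and storage is $O(N^2)$. If an operation is undefined, or if $N<L^{21C_0}$, the algorithm returns $\mathbf 1$.

### 9.2 Proofs of the main results

*Proof of Theorem 3.1.* Suppose $N\ge L^{21C_0}$. Since $A=\widehat A-\sum_jR_j$, Lemmas 8.6 and 8.7 give, w.o.p.,
$$H_N(M_T)=\tfrac N2f^\top Af\ge N\mathcal P_*-L^CN\kappa^2.$$
Rounding can decrease only the diagonal part of the energy. By Lemma 7.2(c), the decrease is at most
$$\tfrac12\max_i|A_{ii}|\cdot N(1-|f|^2)\lesssim\sqrt N\kappa\le N\kappa^2.$$
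Moreover, $N\kappa^2\le4N^{1/3}L^{2C_0}$.

Now fix $C_0$ large enough for all the absorptions above. Since $L\ge\log N\ge21C_0\log2$, we may also ensure that the total failure probability $N^Ce^{-L^2}$ is at most $e^{-L}$.

If $N<L^{21C_0}$, then $H_N(\mathbf 1)\ge-\sqrt{NL}$ with probability at least $1-e^{-L}$. This gives the lower bound for large $\mathsf K$. In both cases, Lemma 8.8 supplies the upper bound, and $2e^{-L}\le\alpha$. ∎

*Proof of Corollary 3.2.* On the event of Theorem 3.1,
$$(1-\varepsilon)\mathrm{OPT}_N-H_N(\sigma)\le2N^{1/3}L^{\mathsf K}-\varepsilon N\mathcal P_*.$$
Write $N=\varepsilon^{-3/2}y$, so that $L\le2\Lambda+\log(1+y)$. The right side is at most
$$\varepsilon^{-1/2}\Big[2y^{1/3}\big(2\Lambda+\log(1+y)\big)^{\mathsf K}-\mathcal P_*y\Big].$$
For large $\mathsf K'$, the bracket is nonpositive when $y\ge\Lambda^{\mathsf K'}$, and it is at most $\Lambda^{\mathsf K'}$ for every $y$. ∎

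## 10 Open questions

**The exponent $1/3$.** Our Hessians have spectral gap about $\kappa^2$. The condition that $N\kappa^3$ be large keeps this gap above the edge scale $N^{-2/3}$ of the GOE, so the method stops there. We do not know whether a deficit of $N^{1/3-c}$ is attainable in polynomial time, and we prove no lower bound.

**Less work.** The repairs dominate the operation count. Does the guarantee survive without them? If so, iterative linear solvers might give work $\widetilde O(N^2/\varepsilon)$ throughout the range of Corollary 3.2.

**Finite precision.** Like [HCKO26], we assume exact arithmetic and exact Parisi data. A bound on bit complexity needs further stability estimates.
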